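\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Fou}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{Universal Sampling Sets:\\ A Short Proof by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $d$ indices is a universal sampling set if samples taken there determine every signal of length $N$ whose spectrum lies in a known set of $d$ frequencies, whatever those frequencies are. When $N$ is a power of a prime $p$, the universal sets are known to be those that are evenly distributed modulo each power of $p$. We give a short, self-contained proof. The point is that the Lagrange polynomials of such a set serve, modulo $p$, as an interpolating basis for all bandlimited spaces of dimension $d$ at once. No Schur polynomials or Vandermonde determinants are needed.
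\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that a signal $f\in\mathbb{C}^N$, indexed by $[0:N-1]$, is known to lie in a subspace of dimension $d$, and that we may look at only $d$ of its values. We want to know where to look.

\begin{defn}
Let $\mathbb{Y}\subseteq\mathbb{C}^N$ be a subspace of dimension $d$. A set $\II$ of $d$ indices is a \emph{sampling set} for $\mathbb{Y}$ if the restriction map $f\mapsto(f(i))_{i\in\II}$ is a bijection from $\mathbb{Y}$ to $\mathbb{C}^\II$.
\end{defn}

Equivalently, $\mathbb{Y}$ has an \emph{interpolating basis} $\{u_i\colon i\in\II\}$, one for which $f=\sum_{i\in\II}f(i)u_i$ throughout $\mathbb{Y}$. The subspaces of interest here are obtained by prescribing the support of the Fourier transform, and an index set is called universal if it works for all of those of the right dimension.

For prime $N$ every index set is universal, by Chebotarev's theorem on the minors of the Fourier matrix. For prime powers, the characterization of universal sets is the main theorem of Osgood, Siripuram and Wu \cite[Theorem 4]{OSW}. It was also obtained by Alexeev, Cahill and Mixon \cite[Theorem 9]{ACM} in the language of full spark frames. Badalucco and Franchi \cite{BF} have recently used it to prove a fractal uncertainty principle over $\mathbb{Q}_p$, and they include a proof of the harder direction, that even distribution implies universality.

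All three accounts prove that direction by the method used for prime $N$ in \cite{EI} and \cite{Tao}. They factor a generalized Vandermonde determinant, use a product formula for the resulting Schur polynomial at $(1,\dots,1)$, and compare the powers of $p$ in two products of $\binom d2$ differences. We avoid this machinery by constructing signals whose matrix of samples reduces to the identity modulo $p$.

Section \ref{sec:band} describes a bandlimited space by a linear recurrence. Section \ref{sec:univ} states and proves the theorem. The required signals are obtained by starting the recurrence from the first $d$ values of a Lagrange polynomial. Apart from linear algebra, the only fact we quote is the minimal polynomial of a root of unity of prime power order.

Several ingredients are borrowed. Sending the root of unity to $1$ modulo $p$ is the standard step in proofs of Chebotarev's theorem. Its use to turn a product of $d$ linear factors into $(x-1)^d$ comes from the proof for prime $N$ of Frenkel \cite{Frenkel} and of Goldstein, Guralnick and Isaacs \cite{GGI}. Lemma \ref{lem:lagrange}, with its proof, is known in the theory of integer-valued polynomials; see Volkov and Petrov \cite[Lemma 1]{VP} and the Appendix. For the converse direction we use the submatrices of \cite{OSW}, though one now suffices in place of two. The step we have not found in the literature is the passage, through the recurrence, from Lagrange polynomials to bandlimited signals.

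\section{Bandlimited Spaces and Recurrences}\label{sec:band}

Let $\zeta=\exp(-2\pi\sqrt{-1}/N)$, and let $\Fou=(\zeta^{mn})$ be the $N\times N$ Fourier matrix. Index sets are nonempty subsets of $[0:N-1]$.

\begin{defn}
For an index set $\JJ$, the \emph{bandlimited space} $\BB^\JJ$ consists of the signals $f$ such that $\Fou f$ vanishes off $\JJ$.
\end{defn}

By Fourier inversion, the exponentials $n\mapsto\zeta^{-jn}$, $j\in\JJ$, are a basis of $\BB^\JJ$. Taking complex conjugates, we see that $\II$ is a sampling set for $\BB^\JJ$ exactly when the submatrix $(\zeta^{ij})_{i\in\II,\,j\in\JJ}$ of $\Fou$ is invertible.

We need a second, equally familiar description. With $d=|\JJ|$, write
\begin{equation}\label{eq:P}
P(x)=\prod_{j\in\JJ}(x-\zeta^{-j})=\sum_{m=0}^d a_mx^m .
\end{equation}

\begin{proposition}\label{prop:rec}
$\BB^\JJ$ is the space of solutions of
\begin{equation}\label{eq:rec}
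\sum_{m=0}^d a_mf(n+m)=0,\qquad 0\le n<N-d.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Since $a_d=1$, the values $f(0),\dots,f(d-1)$ of a solution can be chosen freely, and they determine the rest. The solution space therefore has dimension $d$. It contains the $d$ exponentials in the basis of $\BB^\JJ$, because $P(\zeta^{-j})=0$ for $j\in\JJ$.
\end{IEEEproof}

\section{Universal Sampling Sets}\label{sec:univ}

\begin{defn}
An index set $\II$ is a \emph{universal sampling set} if it is a sampling set for $\BB^\JJ$ whenever $|\JJ|=|\II|$.
\end{defn}

From now on $N=p^M$, with $p$ prime and $M\ge1$, and $\II$ is an index set of size $d$.

\subsection{Congruence Classes and the Characterization}

For an integer $a$ and $0\le k\le M$, let
\[
\chi_k(a)=|\{i\in\II\colon i\equiv a \bmod p^k\}|,
\]
and let $\chi_k^*(a)$ be the same count for $\II^*=[0:d-1]$.

\begin{theorem}[\cite{OSW}, \cite{ACM}]\label{thm:main}
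For $N=p^M$, these three conditions on $\II$ are equivalent.
\begin{enumerate}
\item[(i)] For each $0\le k\le M$, the lists $\chi_k(a)$ and $\chi_k^*(a)$, $a\in[0:p^k-1]$, are equal as multisets.
\item[(ii)] $|\chi_k(a)-\chi_k(b)|\le1$ for all $a$, $b$ and $0\le k\le M$.
\item[(iii)] $\II$ is a universal sampling set.
\end{enumerate}
\end{theorem}

The proof turns on the Lagrange polynomials
\begin{equation}\label{eq:L}
L_i(x)=\prod_{\ell\in\II\setminus\{i\}}\frac{x-\ell}{i-\ell},\qquad i\in\II.
\end{equation}
Each $L_i$ has degree $d-1$, equals $1$ at $i$, and vanishes on the rest of $\II$. These are the samples required of an interpolating basis, but $L_i$ is generally not in $\BB^\JJ$.

An example shows how this is repaired. Take $N=8$ and $\II=\{0,1,3,6\}$, which satisfies (ii). The values of $L_0$ on $[0:7]$ are
\[
1,\ 0,\ -\tfrac29,\ 0,\ \tfrac13,\ \tfrac49,\ 0,\ -\tfrac43 .
\]
For $\JJ=\{0,2,4,6\}$ the recurrence \eqref{eq:rec} is $f(n+4)=f(n)$. Starting it from the first four values above gives the bandlimited signal
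\[
1,\ 0,\ -\tfrac29,\ 0,\ 1,\ 0,\ -\tfrac29,\ 0 .
\]
All denominators are odd, and the two lists agree modulo $2$. We will see that such agreement holds for every $\JJ$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, (i) $\Longleftrightarrow$ (ii)]
Consecutive integers visit the congruence classes cyclically, so $\II^*$ satisfies (ii). Hence (i) implies (ii). Conversely, $p^k$ integers that sum to $d$ and differ pairwise by at most $1$ are determined up to order: if $d=tp^k+r$ with $0\le r<p^k$, then $r$ of them equal $t+1$ and the others equal $t$.
\end{IEEEproof}

\subsection{Interpolation Modulo $p$}

Two short lemmas prepare for the main implication. The first says what reduction modulo $p$ means for the numbers that occur. Let $\mathbb{F}_p$ be the field with $p$ elements, and consider the subring
\[
R=\{g(\zeta)/m\colon g\in\mathbb{Z}[x],\ m\in\mathbb{Z},\ p\nmid m\}
\]
of $\mathbb{C}$.

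\begin{lemma}\label{lem:rho}
There is a ring homomorphism $\rho\colon R\to\mathbb{F}_p$ with $\rho(\zeta)=1$.
\end{lemma}

\begin{IEEEproof}
Put $\rho(g(\zeta)/m)=g(1)/m$, computed in $\mathbb{F}_p$. We need only check that this is well defined. If $g(\zeta)/m=h(\zeta)/m'$, then $m'g-mh$ is divisible in $\mathbb{Z}[x]$ by the monic minimal polynomial of $\zeta$, which is $\sum_{s=0}^{p-1}x^{sN/p}$. Setting $x=1$ shows that $p$ divides $m'g(1)-mh(1)$.
\end{IEEEproof}

The second lemma is where condition (ii) enters.

\begin{lemma}\label{lem:lagrange}
If (ii) holds, then $L_i(n)\in R$ for all $i\in\II$ and $n\in[0:N-1]$.
\end{lemma}

\begin{IEEEproof}
For $n\in\II$ the value is $0$ or $1$, so let $n\notin\II$. The factors $n-\ell$ and $i-\ell$ of $L_i(n)$ are then nonzero and less than $p^M$ in absolute value. The exponent of $p$ in a product of such factors is the sum, over $1\le k\le M$, of the number of factors divisible by $p^k$.

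In the denominator this number is $\chi_k(i)-1$. In the numerator it is the same if $n\equiv i \bmod p^k$. Otherwise it is $\chi_k(n)$, which is at least $\chi_k(i)-1$ by (ii). So every factor $p$ in the denominator cancels.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, (ii) $\Longrightarrow$ (iii)]
Let $|\JJ|=d$. For $i\in\II$, let $f_i$ be the solution of \eqref{eq:rec} with
\[
f_i(n)=L_i(n),\qquad 0\le n<d.
\]
Then $f_i\in\BB^\JJ$ by Proposition \ref{prop:rec}. All its values lie in $R$, since the initial values and the $a_m$ do, and $a_d=1$.

Applying $\rho$ to the coefficients of $P$ gives $(x-1)^d$. Hence the sequence $y(n)=\rho(f_i(n))$ satisfies
\[
\Delta^dy(n)=0,\qquad 0\le n<N-d,
\]
where $\Delta y(n)=y(n+1)-y(n)$. The sequence $\rho(L_i(n))$ satisfies this recurrence too, because $L_i$ is a polynomial of degree less than $d$. The two sequences have the same first $d$ terms, so
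\[
\rho(f_i(n))=\rho(L_i(n)),\qquad 0\le n<N.
\]

In particular, $\rho$ takes the matrix of samples $(f_i(n))_{i,n\in\II}$ to the identity matrix. Its determinant is sent to $1$, and so is not $0$. Thus the restrictions of the $f_i$ to $\II$ span $\mathbb{C}^\II$. Since $\BB^\JJ$ has dimension $d$, the restriction map is a bijection.
\end{IEEEproof}

\begin{remark}
When $N=p$, Lemma \ref{lem:lagrange} is immediate, as no $i-\ell$ is divisible by $p$. What remains is a proof of Chebotarev's theorem. It uses neither the bound on root multiplicities of sparse polynomials nor the infinite descent in \cite{Frenkel}.
\end{remark}

\subsection{A Submatrix with Dependent Rows and Columns}

To finish, we show that two congruence classes of sufficiently different sizes produce a submatrix of $\Fou$ that a universal set cannot have.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, (iii) $\Longrightarrow$ (ii)]
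Let $\II$ be universal. Any index set $\KK$ contains, or is contained in, an index set of size $d$. Therefore the matrix
\[
A=(\zeta^{ij})_{i\in\II,\,j\in\KK}
\]
has independent rows or independent columns.

Suppose that (ii) fails. Then $\chi_k(b)<t<\chi_k(a)$ for some $k$, $a$, $b$ and some integer $t$. Put $q=p^k$ and
\[
\KK=\{r+sN/q\colon 0\le r<t,\ 0\le s<q\}.
\]
Since $0<t<\chi_k(a)\le N/q$, this is an index set of size $qt$. Divide the rows of $A$ into $q$ blocks according to the class of $i$ modulo $q$. In the block $i\equiv c$ we have
\[
\zeta^{i(r+sN/q)}=\zeta^{csN/q}\,\zeta^{ir},
\]
so every column of the block is a multiple of one of the $t$ columns with $s=0$. Each block thus has rank at most $t$.

The block for $a$ has more than $t$ rows, so the rows of $A$ are dependent. The block for $b$ has fewer than $t$ rows, so the ranks of the blocks sum to less than $qt$, and the columns of $A$ are dependent as well. This is a contradiction.
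\end{IEEEproof}

\begin{remark}
The last argument uses only that $q$ divides $N$. It therefore also gives the result of \cite{ACM} that, for any $N$, a universal sampling set is evenly distributed modulo every divisor of $N$.
\end{remark}

\appendix[Additional References]

Condition (ii) has a separate history in polynomial interpolation. Closely related conditions appear in Amice's well distributed sequences \cite{Amice} and Bhargava's $p$-orderings \cite{Bhargava}. It occurs under the name \emph{almost uniform distribution} in \cite{VP} and \cite{BFS}, where it characterizes the $d$-point sets on which one can test whether a polynomial of degree less than $d$ is integer-valued. Those sets are also called universal, and the proof above links the two uses of the word. For the history of Chebotarev's theorem, see \cite{SL}.

\end{document}
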